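\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{yu}{Yu's theorems}
\newtheorem*{later}{Later results on inhomogeneous approximation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the inhomogeneous Erd\H{o}s--Vaaler theorem of Yu: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Yu found a version of Sz\"usz's inhomogeneous Khintchine theorem in which monotonicity is traded for an upper bound. If $\psi(q)=O(q^{-1}(\log\log q)^{-2})$, $\sum_q\psi(q)=\infty$ and $\gamma$ is tamely Liouville, then for almost every $x$ the inequality
\[
\|qx-\gamma\|<\psi(q)
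\]
has infinitely many solutions. We give a two-page proof, which uses only Chebyshev's inequality and two basic facts about continued fractions. It needs no discrepancy theory and no estimates for arithmetic functions. The proof works whenever $\psi(q)=O(1/q)$ and $\|h\gamma\|\gg\exp(-h^{1/4})$. This confirms a prediction of Yu and solves a problem posed by Chow, Hauke, Pollington and Ram\'irez. Yu's second theorem, for arbitrary irrational $\gamma$, follows from the same estimate.
\end{abstract}

\noindent{\small 2020 {\it Mathematics Subject Classification}\/: 11J83, 11J20, 11K60.}

\noindent{\small{\it Keywords and phrases}\/: Inhomogeneous approximation, Erd\H{o}s--Vaaler theorem, second moment method.}

\section{Introduction}

\subsection{Background}

Given a real number $\gamma$ and an approximation function $\psi:\mathbb N\to[0,\infty)$, put
\[
W(\psi,\gamma)=\{x\in[0,1]:\|qx-\gamma\|<\psi(q)\text{ for infinitely many }q\in\mathbb N\}.
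\]
The basic question is when this set has Lebesgue measure one. For non-increasing $\psi$ the condition $\sum_q\psi(q)=\infty$ suffices, by Khintchine \cite{Khintchine} for $\gamma=0$ and by Sz\"usz \cite{Szusz} in general. For arbitrary $\psi$ it does not \cite{DS,Ramirez}. When $\gamma=0$, the stronger condition
\[
\sum_q\psi(q)\phi(q)/q=\infty\tag{DS}
\]
is sufficient. Vaaler \cite{Vaaler}, building on work of Erd\H{o}s, proved this for $\psi(q)=O(1/q)$, and Koukoulopoulos and Maynard \cite{KM} proved it for all $\psi$.

Yu \cite{Yu} obtained inhomogeneous results of Erd\H{o}s--Vaaler type. In his terminology, $\gamma$ is \emph{tamely Liouville} if there are $C,\epsilon>0$ such that
\[
\|h\gamma\|\ge h^{-C(\log h)^{1/4-\epsilon}}\qquad\text{for all integers }h\ge2,
\]
and \emph{wildly Liouville} otherwise. Every irrational non-Liouville number is tamely Liouville.

\begin{yu}
Suppose that $\psi(q)=O(q^{-1}(\log\log q)^{-2})$. Then $|W(\psi,\gamma)|=1$ in each of the following cases.
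\begin{itemize}
\item \cite[Theorem 1.3]{Yu}: $\gamma$ is tamely Liouville and $\sum_q\psi(q)=\infty$.
\item \cite[Theorem 1.6]{Yu}: $\gamma$ is wildly Liouville and
\[
\sum_{Q\le q\le Q^{(\log Q)^{1/8}}}\psi(q)\to\infty\qquad\text{as }Q\to\infty.\tag{WEx}
\]
\end{itemize}
\end{yu}

The subject has moved considerably since then.

\begin{later}\leavevmode
\begin{itemize}
\item Rational shifts \cite{BHaV}: if $\gamma\in\mathbb Q$, then {\rm(DS)} implies $|W(\psi,\gamma)|=1$.
\item All shifts \cite{OpenAI}: a recent preprint obtains the same implication for every real $\gamma$.
\item Counterexamples \cite{CHPR}: if $f$ decreases to zero and $\sum_qf(q)=\infty$, then there is $\psi\le f$ with $\sum_q\psi(q)=\infty$ such that $|W(\psi,\gamma)|=0$ for uncountably many $\gamma$, including all rationals.
\end{itemize}
\end{later}

The counterexamples show that Yu's first theorem needs some Diophantine condition on $\gamma$. Together with Vaaler's theorem, they also show that its hypotheses do not imply (DS). It is therefore not a special case of the result of \cite{OpenAI}. We know of no proof other than the original one, whose method is developed further in \cite{Yu2}.

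\subsection{Results in this paper}

Our aim is a simpler proof of Yu's theorems. The argument gives the following stronger statements at no extra cost.

\begin{theorem}[Main theorem I]\label{Main1}
Suppose that $\gamma$ satisfies $\|h\gamma\|\gg\exp(-h^{1/4})$ for $h\in\mathbb N$. If $\psi(q)=O(1/q)$ and $\sum_q\psi(q)=\infty$, then $|W(\psi,\gamma)|=1$.
\end{theorem}

A tamely Liouville number satisfies $\|h\gamma\|\ge\exp(-O((\log h)^{5/4}))$ for $h\ge2$, so Theorem \ref{Main1} contains \cite[Theorem 1.3]{Yu}. That $\psi(q)=O(1/q)$ should be enough was predicted in \cite[Remark 1.5]{Yu} and stated as an open problem in \cite[Section 1.2]{CHPR}.

\begin{theorem}[Main theorem II]\label{Main2}
Suppose that $\psi(q)=O(1/q)$ and
\[
\liminf_{Q\to\infty}\sum_{Q\le q\le\exp(Q^{1/7})}\psi(q)>0.
\]
Then $|W(\psi,\gamma)|=1$ for every irrational $\gamma$.
\end{theorem}

This hypothesis is weaker than (WEx), so Theorem \ref{Main2} contains \cite[Theorem 1.6]{Yu} for irrational $\gamma$. Rational $\gamma$ are discussed in Remark \ref{rational}. We have not optimised the exponents $1/4$ and $1/7$.

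Like Yu, we use a second moment argument. The difference lies in how the overlaps between two denominators $r<q$ are summed. Yu fixes $q$ and sums over $r$ by means of the Erd\H{o}s--Tur\'an--Koksma inequality. Since $\gcd(q,r)$ then runs through the divisors of $q$, the functions $d(q)$ and $\sum_{g\mid q}(\log g)/g$ appear. The first is controlled with the Hardy--Ramanujan theorem. The second is controlled with moments of growing order, and it costs the factor $(\log\log q)^2$. Wildly Liouville numbers require a separate counting lemma.

We let $q$ and $r$ both run through dyadic blocks. The excess of an overlap over its expected size is at most $2\psi(q)\psi(r)/D$ for a certain quantity $D=D(q,r)$, and we split the pairs at one threshold $\eta$. Pairs with $D\ge\eta$ are summed trivially. Pairs with $D<\eta$ are counted without regard to the support of $\psi$, so no divisor sums arise, and they contribute $O(\eta)$ plus a summable error. Choosing $\eta$ in proportion to the mass of $\psi$ on a block balances the two parts. This estimate, Lemma \ref{blocks}, replaces all the steps listed above.

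The other ingredients are known, and we include their short proofs. Lemma \ref{Bohr} is a classical gap argument; see \cite[Section 6]{BHV} for related estimates. Lemma \ref{overlap} is a form of the standard overlap bound \cite[Chapter 3]{Harman}, and its second part is the starting point of Yu's work \cite[Lemma 4.1]{Yu}. Sorting pairs by the size of $D$ is familiar from \cite{KM}. Closest to our argument is the work of Allen, Hauke-Treuer and Ram\'irez \cite[Section 2]{AHR} on the two-dimensional problem, which combines this sorting with a count of small multiples of $\gamma$.

\section{Notation}

\begin{itemize}
\item $\|x\|$ is the distance from $x$ to $\mathbb Z$. We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.
\item We identify $[0,1)$ with the circle $\mathbb R/\mathbb Z$. A subset $A$ has Lebesgue measure $|A|$ and indicator function $\chi_A$.
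\item $A_q=\{x\in\mathbb R/\mathbb Z:\|qx-\gamma\|<\psi(q)\}$.
\item $I_j=\{q\in\mathbb N:2^j\le q<2^{j+1}\}$ and $m_j=\sum_{q\in I_j}\psi(q)$, for $j\ge0$.
\item $X\ll Y$, $Y\gg X$ and $X=O(Y)$ all mean that $X\le CY$ for some constant $C>0$.
\end{itemize}

\section{Preliminary}

\subsection{Normalising the approximation function}

Multiplying $\psi$ by a small positive constant preserves the hypotheses of both theorems and can only shrink $W(\psi,\gamma)$. We therefore assume from now on that
\[
\psi(q)\le\frac1{2q}\qquad\text{for all }q\ge1.
\]
In particular $|A_q|=2\psi(q)$.

\subsection{Small multiples of $\gamma$}

In both theorems $\gamma$ is irrational. Let $1=t_0\le t_1<t_2<\cdots$ be the denominators of its continued fraction convergents. We use two textbook facts \cite[Chapters I and II]{CF}:
\begin{equation}\label{cf}
\|t_n\gamma\|<\frac1{t_{n+1}},\qquad\qquad\|h\gamma\|>\frac1{2t_n}\quad\text{for }0<h<t_n.
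\end{equation}

\begin{lemma}\label{Bohr}
Let $t$ be a convergent denominator of $\gamma$. For all real $H,\delta>0$,
\[
\#\{1\le h\le H:\|h\gamma\|<\delta\}\le4\delta H+\frac Ht+4\delta t.
\]
\end{lemma}

\begin{proof}
Cover the integers in $[0,H]$ by at most $H/t+1$ runs of $t$ consecutive integers. By \eqref{cf}, the points $h\gamma$ from one run are $1/(2t)$-separated on the circle, so at most $4\delta t+1$ of them satisfy $\|h\gamma\|<\delta$. Removing $h=0$ leaves at most $(H/t+1)(4\delta t+1)-1$ solutions.
\end{proof}

We call an integer $j\ge1$ \emph{good} if $\gamma$ has a convergent denominator $t$ with
\begin{equation}\label{good}
j^3\le t\le2^{j/2}.
\end{equation}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}

\subsection{A bound for one intersection}

To a pair of positive integers $q,r$ we attach the quantities
\[
g=\gcd(q,r),\qquad a=q/g,\qquad b=r/g,\qquad u=b\psi(q),\qquad v=a\psi(r),\qquad D=\max\{u,v\}.
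\]

\begin{lemma}\label{overlap}
If $A_q\cap A_r\ne\emptyset$, then
\[
|A_q\cap A_r|-|A_q||A_r|\le\frac{2\min\{u,v\}}{ab}=\frac{2\psi(q)\psi(r)}{D}
\qquad\text{and}\qquad\|(a-b)\gamma\|<2D.
\]
\end{lemma}

\begin{proof}
Since $\gcd(a,b)=1$, for each $x$ the points $r(x+k/q)=rx+kb/a$ with $0\le k<a$ are equally spaced on the circle. Hence $x+k/q\in A_r$ for at most $2a\psi(r)+1=a|A_r|+1$ of these $k$. As $A_q$ is invariant under translation by $1/q$,
\[
|A_q\cap A_r|=\frac1a\int_{A_q}\sum_{k=0}^{a-1}\chi_{A_r}(x+k/q)\,dx\le|A_q||A_r|+\frac{|A_q|}a=|A_q||A_r|+\frac{2u}{ab}.
\]
By symmetry the same holds with $v$ in place of $u$. Since $uv=ab\,\psi(q)\psi(r)$, the first claim follows. For the second, take $x\in A_q\cap A_r$ and note that
\[
\|(a-b)\gamma\|=\|b(qx-\gamma)-a(rx-\gamma)\|<u+v.\qedhere
\]
\end{proof}

\subsection{A counting lemma for two blocks}

For $0\le i\le j$ put
\[
E_{i,j}=\sum_{\substack{r\in I_i,\ q\in I_j\\ r<q}}\bigl(|A_q\cap A_r|-|A_q||A_r|\bigr).
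\]

\begin{lemma}\label{blocks}
There is an absolute constant $C$ such that, for all good $j$ and all $0\le i\le j$,
\[
E_{i,j}\le C\,2^{-(j-i)/3}\,(m_i+m_j+j^{-2}).
\]
\end{lemma}

\begin{proof}
Write $M=2^i$, $N=2^j$ and $L=N/M$, and take $t$ as in \eqref{good}. We may assume that $m_i>0$, since otherwise $E_{i,j}=0$. We may also discard the pairs with $A_q\cap A_r=\emptyset$, whose terms are not positive. Set
\[
\eta=m_i\sqrt L.
\]
By Lemma \ref{overlap}, the pairs with $D\ge\eta$ contribute at most
\[
\frac{2m_im_j}{\eta}=\frac{2m_j}{\sqrt L}.\tag{I}
\]

Now fix $g<2N$ and consider the pairs with $D<\eta$ and $\gcd(q,r)=g$. They satisfy $N/g\le a<2N/g$ and $M/g\le b<2M/g$. From $\psi(q)\le1/(2N)$ and $\psi(r)\le1/(2M)$ we get $u\le1/(Lg)$ and $v\le L/g$. Therefore
\[
u\le\alpha_g:=\min\Bigl\{\eta,\frac1{Lg}\Bigr\},\qquad D\le\beta_g:=\min\Bigl\{\eta,\frac Lg\Bigr\}.
\]
By Lemma \ref{overlap}, each such pair contributes at most $2\alpha_gg^2/(MN)$, and the integer $h=a-b$ satisfies
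\[
1\le h\le2N/g,\qquad\|h\gamma\|<2\beta_g.
\]
The pair is determined by $b$ and $h$. There are at most $2M/g$ choices for $b$, and Lemma \ref{Bohr} bounds the number of choices for $h$. So these pairs contribute at most
\[
\frac{2\alpha_gg^2}{MN}\cdot\frac{2M}g\cdot\Bigl(\frac{16\beta_gN}g+\frac{2N}{gt}+8\beta_gt\Bigr)
\ll\alpha_g\beta_g+\frac1g\Bigl(\frac1{Lt}+\frac tN\Bigr),
\]
where we used $\alpha_g\le1/(Lg)$ in the second term and $\alpha_g\beta_g\le1/g^2$ in the third.

It remains to sum over $g$. As $\alpha_g\beta_g$ is a non-increasing function of $g>0$, its sum is at most its integral:
\[
\sum_{g\ge1}\alpha_g\beta_g\le\int_0^{1/(L\eta)}\eta^2\,dx+\int_{1/(L\eta)}^{L/\eta}\frac{\eta\,dx}{Lx}+\int_{L/\eta}^\infty\frac{dx}{x^2}
=\frac{2\eta(1+\ln L)}L\ll\frac{m_i}{L^{1/3}}.\tag{II}
\]
Finally, by \eqref{good} and $L\le N=2^j$,
\[
\sum_{g<2N}\frac1g\Bigl(\frac1{Lt}+\frac tN\Bigr)\ll\frac1{Lj^2}+\frac j{\sqrt N}\ll\frac1{j^2L^{1/3}}.\tag{III}
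\]
Adding (I), (II) and (III) proves the lemma.
\end{proof}

\subsection{Proofs of the main results}

\begin{lemma}\label{criterion}
If $\sum_{j\ \mathrm{good}}m_j=\infty$, then $|W(\psi,\gamma)|=1$.
\end{lemma}

\begin{proof}
Redefine $\psi$ to be zero on $I_j$ whenever $j$ is not good. This can only shrink $W(\psi,\gamma)$, and it makes $E_{i,j}=0$ for those $j$. Put
\[
Z_n=\sum_{q<2^{n+1}}\chi_{A_q},\qquad S_n=\sum_{j\le n}m_j.
\]
Then $Z_n$ has mean $2S_n$, and $S_n\to\infty$. By Lemma \ref{blocks} and the convergence of $\sum_{k\ge0}2^{-k/3}$,
\[
\int_0^1(Z_n-2S_n)^2\,dx\le2S_n+2\sum_{0\le i\le j\le n}E_{i,j}\ll S_n+1.
\]
Chebyshev's inequality gives $|\{Z_n\le S_n\}|\ll(S_n+1)/S_n^2\to0$. For each fixed $K$, the set of points lying in at most $K$ of the sets $A_q$ is contained in $\{Z_n\le S_n\}$ for all large $n$, so it is null. Hence almost every point lies in infinitely many $A_q$.
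\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Given $j$, let $n$ be the largest index with $t_n\le2^{j/2}$. By the hypothesis on $\gamma$ and \eqref{cf},
\[
\exp(-t_n^{1/4})\ll\|t_n\gamma\|<1/t_{n+1}<2^{-j/2}.
\]
Thus $t_n\gg j^4$ for large $j$. So every sufficiently large $j$ is good, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $t$ be a large convergent denominator and put $Q=2t^2$. If $I_j$ meets $[Q,\exp(Q^{1/7})]$, then $2^j>Q/2=t^2$ and $j\le Q^{1/7}/\ln2\le t^{1/3}$, so $j$ is good. Letting $t\to\infty$, we see from the hypothesis that the tails of $\sum_{j\ \mathrm{good}}m_j$ do not tend to zero. The series therefore diverges, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}\label{rational}
The abstract of \cite{Yu} states the second theorem for irrational $\gamma$, but the body of that paper also counts rationals as wildly Liouville. Our method does not apply to them. That case follows instead from the theorem of Beresnevich, Hauke and Velani \cite{BHaV} quoted in the introduction, because (WEx) and $\psi(q)=O(1/q)$ imply (DS).

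To see this, note that $\sum_{q\ge2}d(q)/(q\log^3q)<\infty$, where $d$ is the divisor function. So the integers with $d(q)>\log^3q$ contribute a finite amount to $\sum_q\psi(q)$. Every other large $q$ has $O(\log\log q)$ distinct prime factors, whence $\phi(q)/q\gg1/\log\log\log q$ by Mertens' theorem. Take a large integer $Q_1$ and put $Q_{k+1}=\lfloor Q_k^{(\log Q_k)^{1/8}}\rfloor+1$. Then $\log\log\log Q_k\ll k$. By (WEx), the range $[Q_k,Q_{k+1})$ contributes $\gg1/k$ to the series in (DS) for all large $k$, so that series diverges.
\end{remark}

\end{document}
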